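\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\FF{{\mathbb F}}
\def\EC{\mathcal{EC}}\def\M{{\mathcal M}}\def\R{{\mathcal R}}
\def\O{{\mathcal O}}\def\T{{\mathcal T}}\def\N{{\mathcal N}}
\def\A{{\mathcal A}}\def\B{{\mathcal B}}\def\F{{\mathcal F}}
\def\G{{\mathcal G}}\def\U{{\mathcal U}}\def\W{{\mathcal W}}
\def\tS{\widetilde S}\def\tC{\widetilde C}
\def\Res{\operatorname{Res}}\def\Sym{\operatorname{Sym}}
\def\<{\langle}\def\>{\rangle}

\begin{document}

\title{Degrees of the moduli maps of curves on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which irreducible components of the moduli space of smooth curves on Enriques surfaces are mapped birationally onto their images in $\M_g$. They are those on which the map is generically finite, with exactly four exceptions, in genus $6$, $8$, $10$ and $11$.
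\end{abstract}

\maketitle

\section{Introduction}

A general hyperplane section of a general primitively polarized $K3$ surface of genus $11$ or $\geq13$ determines the surface \cite{CLM,Fe}. Special curves may behave differently: a general tetragonal curve of genus $15$ lies on $256$ $K3$ surfaces \cite{St}. In this paper we decide when a general curve on an Enriques surface determines the surface.

For an ample line bundle $H$ on a complex Enriques surface $S$, let $\phi(H)$ be the minimal degree of an effective isotropic divisor. Let $\EC_{g,\phi}$ be the moduli space of pairs $(S,C)$, where $C\subset S$ is a smooth ample curve of genus $g$ with $\phi(C)=\phi$. Its irreducible components have dimension $g+9$, and we label them as in \cite[\S2]{CDGK}. Let $\R_g$ be the moduli space of Prym curves. The moduli maps
\[
\chi_{g,\phi}:\EC_{g,\phi}\to\R_g,\qquad c_{g,\phi}:\EC_{g,\phi}\to\M_g
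\]
send $(S,C)$ to $(C,K_S|_C)$ and to $C$, respectively.

Ciliberto, Dedieu, Galati and Knutsen \cite[Thms.~1--3]{CDGK} computed the dimensions of the general fibers. These are positive precisely for $\phi=1$ and $g\leq9$, for $\phi=2$ and $g\leq7$, on $\EC_{9,2}^{(II)^\pm}$, and on the seven components in the table of Theorem \ref{t1}. We call all other components \emph{finite}. They also proved that $\chi_{g,\phi}$ is generically injective on the finite components with $\phi\geq3$, leaving $\EC_{9,4}^-$, $\EC_{13,4}^{(II)^-}$ and $\EC_{17,4}^{(IV)^-}$ undecided. For generic finiteness on a fixed surface, see \cite{BP}. We know of no result in the literature on the degree of $c_{g,\phi}$ for $g\geq7$, or of $\chi_{g,\phi}$ for $\phi\leq2$.

Our results divide according to the value of $\phi$. By the fiber over $C$ we mean the space of embeddings of $C$ belonging to the given component.

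\begin{theorem}\label{t1}
Let $\phi\geq3$ and $g\geq7$. Then $c_{g,\phi}$ is birational onto its image on every finite component. On the remaining components, a general fiber of $c_{g,\phi}$ is a single fiber of $\chi_{g,\phi}$, and it is irreducible and rational, of the following dimension:
\begin{center}\small
\begin{tabular}{|l|c|c|c|c|c|c|c|}\hline
comp.&$\EC_{7,3}$&$\EC_{9,3}^{(II)}$&$\EC_{9,4}^{+}$&$\EC_{10,3}^{(II)}$&$\EC_{13,3}^{(II)}$&$\EC_{13,4}^{(II)^+}$&$\EC_{17,4}^{(IV)^+}$\\\hline
dim.&$1$&$1$&$3$&$2$&$1$&$1$&$1$\\\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{theorem}\label{t2}
The maps $\chi_{g,2}$ and $c_{g,2}$ have degree $4$ onto their images on $\EC_{8,2}$, degree $2$ on $\EC_{11,2}^{(II)}$, and degree $1$ on all other finite components.
\end{theorem}

\begin{theorem}\label{t3}
The map $c_{g,1}$ is birational onto its image for $g\geq11$. For $g=10$ one has $\deg\chi_{10,1}\geq2$ and $\deg c_{10,1}=231\deg\chi_{10,1}$.
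\end{theorem}

Since $\chi_{6,3}$ is birational onto $\R_6$ by \cite{CDGK}, the map $c_{6,3}$ has degree $4095$. Our proofs also compare surfaces from different components, and give:

\begin{corollary}\label{cor}
On a finite component, $c_{g,\phi}$ fails to be birational onto its image exactly for
\[
\EC_{6,3},\quad\EC_{8,2},\quad\EC_{10,1},\quad\EC_{11,2}^{(II)}.
\]
A general curve in the image of a finite component lies on no Enriques surfaces besides those counted by the degree. In particular, for $g\geq12$, a general curve from any component lies on a unique Enriques surface.
\end{corollary}

For $\phi\geq3$ the main point is to recognize $K_S|_C$ among the $2$-torsion points of $C$. We do this in \S\ref{s:van}, combining Janssen's classification of vanishing lattices \cite{Ja}, the nodal curves of \cite{Sev}, and limits of square roots in the spirit of \cite{Be,Co}. Theorem \ref{t1} then follows in \S\ref{s:3} from the theory of ribbons \cite{BM,Wa,CDS}. For $\phi\leq2$ we mostly recover the surface from the tangent space to the image, as in variational Torelli arguments \cite{CG}. Theorem \ref{t2} is proved in \S\ref{s:2}, working in scrolls as in \cite{St}. Theorem \ref{t3} is proved in \S\ref{s:1}, where the use of contact loci in genus $11$ is inspired by \cite{CC}.

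We leave open the value of $\deg\chi_{10,1}$, and the irreducibility of the positive-dimensional fibers for $\phi\leq2$.

\section{Generalities on moduli maps}\label{s:gen}

As our assertions concern constructible conditions, we take $(S,C)$ very general in its component. We set $H=\O_S(C)$ and $\eta=K_S|_C$. The $K3$ cover is $\pi:\tS\to S$, with involution $\iota$, and $\tC=\pi^{-1}(C)$. We write $\O(1)=\pi^*H$, and a superscript $+$ denotes $\iota$-invariants.

Neither $S$ nor $\tS$ contains a smooth rational curve. Hence effective divisors on $S$ of positive square are ample. They are base point free if $\phi\geq2$ and very ample if $\phi\geq3$ \cite[Ch.~4]{CD}. We use the simple isotropic decompositions of \cite[\S2]{CDGK}. Thus $E_i$, $E_{i,j}$ are half-fibers with $E_i\cdot E_j=1$, $E_{i,j}\cdot E_i=E_{i,j}\cdot E_j=2$ and $E_{i,j}\cdot E_k=1$, for distinct $i,j,k$. The fiber of $c_{g,\phi}$ through $(S,C)$ has dimension $h^1(\T_S(-H))$ \cite[Cor.~3.3]{CDGK}.

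\begin{lemma}\label{l:sym}
Assume that $(S,C)$ lies in a finite component and that $C$ embeds in an Enriques surface $S'$. Then $(S',C)$ is very general in a finite component, and the images of the two components in $\M_g$ have the same closure.
\end{lemma}

\begin{proof}
Smooth curves of genus $g$ on Enriques surfaces form a bounded family of dimension $g+9$. The non-ample ones lie on nodal surfaces and depend on at most $g+8$ parameters. The curve $C$ is very general in a variety of dimension $g+9$. So it avoids any given countable union of varieties of smaller dimension, or of other irreducible varieties of that dimension.
\end{proof}

From now on $(S',C)$ is such a second pair, and primes denote the objects attached to it. By symmetry we may assume $\phi'\leq\phi$. For the seven non-finite components in Theorem \ref{t1}, we instead let $(S',C)$ be very general in any component of the fiber through $(S,C)$.

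The \emph{ribbon} of $S$ is the class $e\in H^1(\T_C\otimes\omega_C^{-1}\otimes\eta)$ of the normal sequence of $C$. The Kodaira--Spencer map of $|H|$ is multiplication by $e$. In all cases we consider its kernel has dimension at most $3$, so $e\neq0$.

\begin{lemma}\label{l:desc}
If $\eta=\eta'$, an isomorphism $\tS\to\tS'$ which is the identity on $\tC$ descends to an isomorphism $(S,C)\simeq(S',C)$.
\end{lemma}

\begin{proof}
The automorphism $\iota\iota'$ fixes the ample curve $\tC$ pointwise, so it has finite order. If it were nontrivial, its eigenspaces would split the normal sequence, giving $e=0$.
\end{proof}

\section{Vanishing cycles and points of order two}\label{s:van}

In this section $\phi\geq3$ and $g\geq7$. Our aim is the following.

\begin{proposition}\label{p:eta}
One has $\eta'=\eta$.
\end{proposition}

We need three lemmas.

\begin{lemma}\label{l:nodal}
Let $k\leq g-1$ if $H$ is not numerically $2$-divisible, and $k\leq g-4$ otherwise. Then $|H|$ contains an irreducible $k$-nodal curve $C_0$ on whose normalization $K_S$ is nontrivial.
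\end{lemma}

\begin{proof}
Call a nodal curve \emph{regular} if $K_S$ is nontrivial on every component of its normalization $N$. This means that $H^1(\omega_N\otimes K_S)=0$, that is, the nodes impose independent conditions. Any set of nodes can then be smoothed while keeping the others, and the result is regular. By \cite[Thm.~1.1]{Sev}, an ample class on $S$ which is not numerically $2$-divisible contains regular irreducible nodal curves of every geometric genus between $1$ and its arithmetic genus. This settles the first case.

In the second case $\phi(H/2)\geq2$. A simple isotropic decomposition of $H/2$ shows that $H-H_0$ is nef, for $H_0$ one of
\[
2(E_1+E_{1,2}),\qquad2(E_1+E_2+E_3),\qquad4(E_1+E_2).
\]
Set $B=E_1+E_{1,2}$ for the first of these and $B=E_1+E_{1,4}$ for the others. Here $E_{1,4}\equiv\frac13(E_1+\dots+E_{10})-E_1-E_4$, for an extension to an isotropic $10$-sequence \cite[Cor.~2.5.6]{CD}. In each case $B^2=(H_0-B)^2=4$ and $(H_0-B)\cdot E_1>0$. So $H-B$ is ample and not $2$-divisible, and contains a regular irreducible curve of geometric genus $1$. Add a general member of the base point free system $|B|$ and smooth one intersection point. This gives a regular irreducible curve of geometric genus $4$.
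\end{proof}

Identify $V=H_1(C,\FF_2)$ with $\operatorname{Pic}(C)[2]$. Let $G$ be the monodromy group of $|H|$ on $V$, and $\Delta\subset V$ the set of vanishing cycles. By Lefschetz theory, $G$ is generated by the transvections $T_\delta$, $\delta\in\Delta$, and $\Delta$ is a single orbit spanning $\ker(V\to H_1(S,\FF_2))=\eta^\perp$.

Janssen \cite[\S4]{Ja} classified the spanning subsets $\Delta$ of an $\FF_2$-space with nonzero alternating form which are a single orbit under their own transvections (see also \cite{Ba}). One of the following holds:
\begin{itemize}
\item[(a)] $\Delta$ is the complement of the radical;
\item[(b)] $\Delta$ is the complement of the radical in $\{q_0=1\}$, for a quadratic refinement $q_0$ of the form;
\item[(c)] modulo the radical, $\Delta$ is the set of vectors of weight two in the space of even weight vectors of some $\FF_2^m$, taken modulo $(1,\dots,1)$ if $m$ is even.
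\end{itemize}

Let $\delta_1,\dots,\delta_k\in\Delta$ be the vanishing cycles of a curve $C_0$ as in Lemma \ref{l:nodal}. By that lemma, $I=\operatorname{span}(\eta,\delta_1,\dots,\delta_k)$ is isotropic of dimension $k+1$.

\begin{lemma}\label{l:mon}
Let $\ell=\<x,\cdot\>$ with $x\in V\setminus\{0,\eta\}$, or let $\ell=q+1$ for a quadratic refinement $q$ on $V$ which is not identically $1$ on $\Delta$. If $k\leq g-2$, there is a $\gamma\in G$ with $\ell(\gamma\delta_i)=1$ for all $i$. If $\phi=3$ or $(g,\phi)=(10,4)$, then {\rm(a)} holds, and for linear $\ell$ one may take $k=g-1$.
\end{lemma}

\begin{proof}
Let $E$ be a half-fiber with $E\cdot H=\phi$. We claim that $\phi(H-E)\geq2$. Otherwise $H-E\equiv aE_1+E_2$ with $a=g-\phi-1\geq2$. Then $E\cdot E_1=H\cdot E_1-1\geq\phi-1$, so $\phi=E\cdot(H-E)\geq2\phi-2$, which is absurd.

Hence $|H|$ contains the transversal union of $E$ and a smooth irreducible curve. Its $\phi$ vanishing cycles are pairwise orthogonal and have sum zero. They are distinct modulo $\eta$, because $\phi\geq3$ and $K_S|_E$ is nontrivial. In case (c) they would be disjoint pairs covering all $m\geq2g-1$ indices. This is impossible, as $\phi<g$. In case (b), applying $q_0$ to their sum shows that $E\cdot H$ is even. This excludes (b) for $\phi=3$. For $(g,\phi)=(10,4)$ we have $H\sim2E_{1,2}+E_1+E_2$, and the same argument applies to $E=E_1$, of degree $5$.

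As $\Delta$ is an orbit on which $\ell\not\equiv0$, we may assume $\ell(\delta_1)=1$. We may also assume that some $\ell(\delta_i)$ vanishes. The set
\[
A=\{\delta\in\eta^\perp\mid\<\delta,\delta_i\>=1+\ell(\delta_i)\text{ for all }i\}
\]
is then a coset of $I^\perp$ containing neither $0$ nor $\eta$. Since $\ell(T_\delta v)=\ell(v)+\<\delta,v\>\ell(\delta)$, it suffices to find $\delta\in A\cap\Delta$ with $\ell(\delta)=1$.

A quadratic refinement is nonconstant on every coset of a non-isotropic subspace. This settles the case $\ell=q+1$ in (a), as $\dim I^\perp>g$. In (b), the function $q+1$ agrees on $\Delta$ with the linear function $q+q_0$. So we may assume $\ell=\<x,\cdot\>$, with $x\notin I^\perp$. Then $A\cap\{\ell=1\}$ is a coset of $(I+\FF_2x)^\perp$, which settles (a). For $k\leq g-2$ this subspace has dimension at least $g$ and is not Lagrangian. Hence $q_0$ takes the value $1$ on the coset, which settles (b).
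\end{proof}

Let $\mathcal C$ be the germ at $C_0$ of a general pencil in $|H|$ through $C_0$. We allow finite base changes. Since $C$ is very general, a closed condition satisfied by a $2$-torsion point or a theta-characteristic of $C$ holds for all its parallel transports in $|H|$. For a theta-characteristic $L$, let $q_L$ be the associated quadratic form. Thus $q_L(\delta)=1$ if and only if $T_\delta$ fixes $L$, for $\delta\neq0$.

\begin{lemma}\label{l:lim}
{\rm(i)} Let $D,D'$ be effective horizontal divisors on $\mathcal C$ with $D-D'\sim x\in V$ on the smooth fibers. If $\<x,\delta_i\>=1$, then $D+D'$ passes through the $i$-th node.

{\rm(ii)} Let $g=9$, $k=5$, and let $L$ be a line bundle on the generic fiber with $L^2\simeq\omega\otimes x$. Assume that $\<x,\delta_i\>=1$ for all $i$, or that $x=0$ and $q_L(\delta_i)=0$ for all $i$. Then $h^0(L)\leq2$.
\end{lemma}

\begin{proof}
(i) As $C_0$ is irreducible and principal in $\mathcal C$, there is a function $f$ with divisor $2D-2D'$. If this divisor misses the node, then $f$ has a square root near it. So the double cover defined by $x$ splits over $\delta_i$.

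(ii) Extend $L$ to a flat family of torsion-free sheaves. The isomorphism $L^4\simeq\omega^2$, or $L^2\simeq\omega$ if $x=0$, extends after rescaling to the locus where this family is invertible. Suppose this locus contains the $i$-th node, and let $u$ be a coordinate on a branch. Then $L$ has a local generator $\lambda$ with $\lambda^4=(du/u)^2$, respectively $\lambda^2=du/u$. This gives $\<x,\delta_i\>=0$, respectively $q_L(\delta_i)=1$ (cf.\ \cite{Co}), against the hypothesis. So the limit of $L$ is the direct image of a line bundle of degree $3$ on the normalization, which has genus $4$. It has at most two sections.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:eta}]
Assume $\eta'\neq\eta$. Two conjugate half-fibers of $S'$ give $\eta'\sim D-D'$, with $D,D'$ effective of degree $\phi'\leq\phi$.

$\bullet$ \textbf{Case $(g,\phi)\neq(7,3),(9,4)$.} Set $k=2\phi+1$. As $\phi^2\leq2g-2$, we have $k\leq g-1$, with equality only for $(8,3)$ and $(10,4)$. If $H$ is $2$-divisible, then $\phi$ is even and $g\equiv1\bmod4$, so $k\leq g-4$. By Lemmas \ref{l:nodal} and \ref{l:mon}, some transport of $\eta'$ pairs nontrivially with all $\delta_i$. By Lemma \ref{l:lim}(i), a divisor of degree at most $2\phi$ passes through $2\phi+1$ nodes, a contradiction.

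$\bullet$ \textbf{Case $\EC_{9,4}^+$.} Here $H'\sim2M'$, and $L=M'|_C$ satisfies $L^2\simeq\omega_C\otimes\eta'$ and $h^0(L)\geq3$. This contradicts Lemmas \ref{l:mon} and \ref{l:lim}(ii).

$\bullet$ \textbf{Case $\EC_{9,4}^-$.} If $\phi'\leq2$, the first argument applies with $k=5$. Otherwise write $H+K_S\sim2M$. Then $M|_C$ and $M|_C\otimes\eta$ are theta-characteristics with $h^0\geq3$. By Lemmas \ref{l:mon} and \ref{l:lim}(ii), applied on $S'$, both their quadratic forms equal $1$ on $\Delta'$. Hence $\eta$ is orthogonal to $\Delta'$, so $\eta=\eta'$.

$\bullet$ \textbf{Case $\EC_{7,3}$.} The orbit of $\Delta$ under $\<G,G'\>$ contains $\Delta'$ and spans $V$. It contains three distinct orthogonal vectors with sum zero, so it is of type (a). Thus $\<G,G'\>$ is transitive on $V\setminus\{0\}$, and $(C,x)$ lies in the closure of the image of $\chi_{7,3}$ for every $x\neq0$. Since $H\sim E_1+\dots+E_4$, every such $x$ has four expressions $x\sim D_j-D_j'$, with $D_j,D'_j$ effective of degree $3$ and
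\begin{equation}\label{e:73}
h^0(D_i+D_j)\geq2,\qquad h^0(D_i+D'_j)\geq2\qquad(i\neq j).
\end{equation}

Take $k=6$ and $x$ with $\<x,\delta_i\>=1$ for all $i$. By Lemma \ref{l:lim}(i), exactly one point of $D_j+D'_j$ tends to each node. So each $j$ defines a partition of the nodes into two triples. The four partitions are distinct. Otherwise one of the divisors in \eqref{e:73} would tend to the set of all nodes, which imposes independent conditions on $\omega_{C_0}$, contradicting Riemann--Roch.

On the normalization of $C_0$, the function with divisor $2D_j-2D'_j$ has simple zeros over one triple, simple poles over the other, and no further zeros or poles. Hence the partition determines the value of $x$ on all loops avoiding the nodes, that is, it determines $x$ modulo $\operatorname{span}(\delta_i)$. There are four such classes of $x$. We get $16$ distinct partitions, whereas only $10$ exist.
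\end{proof}

\section{The moduli maps on $\EC_{g,\phi}$ for $\phi\geq3$}\label{s:3}

\begin{proof}[Proof of Theorem \ref{t1}]
By Proposition \ref{p:eta}, both $\tS$ and $\tS'$ extend the canonical curve $\tC$. This curve has genus at least $13$ and Clifford index at least $3$ \cite[proof of Lemma 3.2]{CDGK}. Let $\N_{\tC}$ and $\N_{\tS}$ be the normal bundles in $\PP^{2g-2}$ and $\PP^{2g-1}$. The ribbons $e,e'$ are invariant elements of the kernel of the transposed Wahl map,
\[
K=H^0(\N_{\tC}(-1))/H^0(\omega_{\tC})^\vee\subset H^1(\T_{\tC}(-1)).
\]
We use three results of \cite[(2.2.2), Cor.~2.8, Lemma 3.6]{CDS}, valid for genus $\geq11$ and Clifford index $\geq3$:
\begin{itemize}
\item an extension is determined by the line spanned by its ribbon, up to projectivities fixing $\tC$ pointwise;
\item $\dim K=1+h^1(\T_{\tS}(-1))$;
\item $H^0(\N_{\tC}(-j))=0$ for $j\geq2$.
\end{itemize}
By the third, $H^0(\N_{\tS}(-2))=0$. So the restriction $H^0(\N_{\tS}(-1))\to H^0(\N_{\tC}(-1))$ is injective. Its source is an extension of $H^1(\T_{\tS}(-1))$ by $H^0(\O_{\tS}(1))^\vee$, so it is bijective by the second result. Taking invariants gives an exact sequence
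\[
0\to\CC e\to K^+\to H^1(\T_S(-H))\to0.
\]
Let $d=h^1(\T_S(-H))$. By the first result and Lemma \ref{l:desc}, the map $S'\mapsto[e']\in\PP(K^+)=\PP^d$ is injective. If $d=0$, this gives $(S',C)\simeq(S,C)$. If $d>0$, the fiber has pure dimension $d$ and injects in $\PP^d$, so it is irreducible and rational.
\end{proof}

\section{The moduli maps on $\EC_{g,2}$}\label{s:2}

Let $(S,C)$ lie in a finite component with $\phi=2$, and let $E_1\cdot H=2$. Let $t:S\to\PP^1$ be the pencil $|2E_1|$, with double fibers over $0,\infty$. Let $p:\tS\to\PP^1$ be the pencil with coordinate $s=\sqrt t$.

\begin{lemma}\label{l:pencil}
The cover $t:C\to\PP^1$ has no intermediate cover, hence no deck transformation. Moreover $\eta'=\eta$, and $t'|_C=\lambda t^{\pm1}|_C$ for a constant $\lambda$.
\end{lemma}

\begin{proof}
The class $H-2E_1$ is ample and base point free (see the table below). Hence $|H|$ cuts a complete series on each smooth fiber, and some smooth member of $|H|$ cuts a divisor $3x+y$ on one of them. So the monodromy group of $t|_C$ contains a $3$-cycle, which gives the first assertion. On a smooth fiber, divisors of the form $2D$ have codimension two in that series. Hence $t|_C$ has fibers of this form only over $0$ and $\infty$.

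This proves the lemma if $t'|_C\in\CC(t)$. Otherwise $(t,t')$ maps $C$ birationally to $\PP^1\times\PP^1$, and the image has bidegree $(4,4)$ since $g\geq8$. Its equation restricts to a square on each of the four coordinate rulings. Such equations depend on $17$ parameters, and give at most $14<g+9$ moduli, a contradiction.
\end{proof}

Set $\F=p_*\O_{\tS}(1)$ and $\G=\ker(p_*\omega_{\tC}\to\omega_{\PP^1})$. We have an extension
\[
0\to\O\to\F\to\G\to0,
\]
with class $\xi\in H^1(\G^\vee)$. The surface $\tS\subset\PP(\F)$ is cut out by a rank two bundle of quadrics $Q=(Q_1,Q_2):\B\to\Sym^2\F$. This restricts isomorphically to the bundle of quadrics of $\tC\subset\PP(\G)$. So $\G$ and $\B$ are the same for $S$ and $S'$. There are three types:
\begin{center}\small
\begin{tabular}{|c|l|l|l|l|}\hline
type&$H\equiv$&$g$&$\F$&$\B$\\\hline
even&$kE_1+E_2+E_3$, $k\geq3$&$2k+2$&$\O(k)^4$&$\O(2k)\oplus\O(2k-2)$\\
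(I)&$kE_1+E_{1,2}$, $k\geq4$&$2k+1$&$\O(k)^2\oplus\O(k-1)^2$&$\O(2k-2)^2$\\
(II)&$kE_1+2E_2$, $k\geq5$&$2k+1$&$\O(k)^3\oplus\O(k-2)$&$\O(2k)\oplus\O(2k-4)$\\\hline
\end{tabular}
\end{center}
The bundles are read off from the classical models of $\tS$ (cf.\ \cite[VIII.18]{BHPV} and \cite[\S5]{CDGK}).
\begin{itemize}
\item In the even type, $\tS$ is a general invariant $(2,2,2)$-surface in $(\PP^1)^3$, and $\iota$ changes the signs of the three affine coordinates. Here $Q_1$ is the Segre quadric and $Q_2$ the equation of $\tS$.
\item In type (I), $\tS\subset\PP^5$ is cut out by a general net of quadrics $q(x_0,x_1,x_2)+q'(x_3,x_4,x_5)$. The scroll $\PP(\F)$ is a ruling of a rank four member $Q_0$ of the net, and $Q_0,Q_1,Q_2$ span the net.
\item In type (II), $\tS$ is the double cover $w^2=R(s,y)$ of $\PP^1\times\PP^1$, with $R$ general invariant of bidegree $(4,4)$ and $\iota(s,y,w)=(-s,-y,-w)$. Here $Q_1$ is the relation among $1,y,y^2$, and $Q_2=w^2-R$.
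\end{itemize}
Comparing the bundles $\B$, we see that $S$ and $S'$ have the same type. Theorem \ref{t2} follows from Propositions \ref{p:inf}, \ref{p:8} and \ref{p:II} below.

Write $\omega=\omega_{\PP^1}$. Let $W$ be the space of equivariant maps $v=(v_1,v_2):\F\to\B\otimes\omega$ with $Q_1v_1+Q_2v_2=0$ in $H^0(\F\otimes\omega)$. It is dual to the cokernel of $Q:H^1(\F^\vee)^+\to H^1(\B^\vee\otimes\F)^+$.

\begin{lemma}\label{l:mult}
In the even type and in type {\rm(I)}, the evaluation $W\otimes H^0(\F)^+\to H^0(\B\otimes\omega)^+$ is onto for $k\geq4$.
\end{lemma}

\begin{proof}
The $Q_i$ are invariant, so the target consists of pairs of forms which are odd in $s$. It suffices to treat $k=4$, for both linearizations. Indeed, we may then multiply both factors by the same monomial of degree $k-4$.

In the even type, $H^0(\F)^+$ consists of two even and two odd binary quartics. The component $v_2$ is an arbitrary constant functional on the odd ones, and $v_1=-Q_1^{-1}Q_2v_2$. The coefficient of $s$ in $Q_2$ is nonzero and interchanges the two parities. So, for suitable $v_2$, the component $v_1$ acts on the even quartics as $s$ times a nonzero constant functional. Thus the even quartics give the whole first summand of the target, and the odd ones map onto the second.

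In type (I), one summand $\O(4)$ of $\F$ has no equivariant map to a summand of $\B\otimes\omega$. Each of the other three has one, up to scalars, and it maps the invariant sections isomorphically onto the odd quartics. Hence $v$ is a constant $2\times3$ matrix, and it suffices to find $v\in W$ of rank two. As $h^0(\F\otimes\omega)^+=5<6$, we have $W\neq0$.

If $v\in W$ had rank one, a combination of $Q_1,Q_2$ would be singular on all fibers. The hypersurface it defines in $\PP(\F)$ would be singular along a section. This section must miss the smooth surface $\tS$, so it is contracted in $\PP^5$, to a point of the vertex of $Q_0$. Then a pencil in the net is singular at that point. This is impossible, since the discriminant of the net is a union of two smooth cubics.
\end{proof}

\begin{proposition}\label{p:inf}
In the even type and in type {\rm(I)}, one has $(S',C)\simeq(S,C)$ for $k\geq4$.
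\end{proposition}

\begin{proof}
Consider the coboundary maps
\[
\partial_j:H^1(\T_{\tC}(-j))\to H^1(\T_{\tS}|_{\tC}(-j))\to H^2(\T_{\tS}(-j-1)).
\]
The tangent space at $C$ to the image of $c_{g,2}$ is $(\ker\partial_0)^+$, by \cite[Lemma 3.1]{CDGK}. By Lemma \ref{l:sym} it contains the Kodaira--Spencer classes of $|H'|$. Hence $\theta=\partial_1e'$ satisfies $z\theta=0$ for all $z\in H^0(\F)^+$. We claim that $\theta=0$.

Let $\T=\T_{\PP(\F)}|_{\tS}$. The image of $e'$ in $H^1(\T_{\PP(\G)}|_{\tC}(-1))$ is the class of the normal sequence of $\PP(\G)\subset\PP(\F')$. This is the image of $\xi'$ under the Euler map $p^*\G^\vee\to\T_{\PP(\G)}(-1)$. Using $\G^\vee\subset\F^\vee$, we see that the image of $e'$ in $H^1(\T|_{\tC}(-1))$ extends to $\tS$. So $\theta$ maps to zero in $H^2(\T(-2))$. The normal bundle of $\tS$ in $\PP(\F)$ is $p^*\B^\vee(2)$. Therefore $\theta$ comes from some
\[
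\theta_0\in H^1(p^*\B^\vee)^+=H^1(\B^\vee)^+,
\]
and each $z\theta_0\in H^1(\B^\vee\otimes\F)$ comes from $H^1(\T(-1))$.

The Euler map $H^1(\F^\vee)\to H^1(\T(-1))$ is onto. Indeed, $H^1(p^*\T_{\PP^1}\otimes\O_{\tS}(-1))=0$ because $H-2E_1$ is ample, and $H^2(\O_{\tS}(-1))\to H^2(p^*\F^\vee)$ is injective by duality. Hence $z\theta_0$ is orthogonal to $W$ for all $z$. Lemma \ref{l:mult} gives $\theta_0=0$, proving the claim.

As $H^1(\T_S(-H))=0$, it follows that $e'\in\CC e$. We rescale so that $e'=e$. Then $\xi'-\xi$ maps to zero in $H^1(\T_{\PP(\G)}|_{\tC}(-1))$. Since $H^0(p^*\T_{\PP^1}\otimes\omega_{\tC}^{-1})=0$, the Euler sequence shows that $p^*(\xi'-\xi)\in H^1(\tC,p^*\G^\vee)$ is the image of some $\alpha\in H^1(\omega_{\tC}^{-1})=H^0(\omega_{\tC}^2)^\vee$. As a functional on
\[
H^0(\G\otimes p_*\omega_{\tC})=H^0(\G\otimes\G)\oplus H^0(\G\otimes\omega),
\]
this class is $(0,\xi'-\xi)$. So $\alpha$ kills all products of sections of $\omega_{\tC}$, and $\alpha=0$ by Noether's theorem. Thus $\xi'=\xi$, and we may identify $\F'$ with $\F$ over $\G$. Finally, $Q-Q'$ lies in $H^0(\B^\vee\otimes\F)=0$. Hence $\tS'=\tS$, and Lemma \ref{l:desc} applies.
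\end{proof}

\begin{proposition}\label{p:8}
For $g=8$ there are exactly four pairs $(S',C)$ up to isomorphism.
\end{proposition}

\begin{proof}
The curve $\tC$ is cut on $\tS$ by a general $\iota$-invariant surface $X\subset(\PP^1)^3$ of type $(3,1,1)$. This is the conic bundle in $\PP(\G)$ defined by $\O(6)\subset\B$, so it is the same for $S'$. It is smooth, and has six singular fibers, lying over three general values of $t$.

Let $F$ be the class of a fiber, and $A,B$ those of the other two projections. The pencil $A$ contracts one component of each singular fiber, and $B$ contracts the other. This choice of components is $\iota$-invariant and determines $A$ and $B$. So there are at most $2^3/2=4$ possibilities for $\{A',B'\}$. Each determines $\tS'$, because the restriction of $(2,2,2)$-forms to a $(3,1,1)$-surface is bijective.

All four occur. Let $a+b$ be a singular fiber, with $A\cdot a=B\cdot b=0$. The classes $A'=A+F-a-\iota a$ and $B'=B+F-b-\iota b$ are base point free pencils, given by $(1,1)$-curves through two points. As $A'+B'=A+B$, the pencils $F,A',B'$ embed $X$ equivariantly as a $(3,1,1)$-surface on which $\tC$ is again of type $(2,2,2)$. Since $\tC$ is general in its eigenspace on $X$, it is cut out by a general invariant $(2,2,2)$-surface.

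An isomorphism between two of these pairs preserves $\{0,\infty\}$ and the three values of $t$. It is therefore the identity on the $t$-line, and on $C$ by Lemma \ref{l:pencil}. A suitable lift is then the identity on $X$, so the two sets $\{A',B'\}$ agree.
\end{proof}

\begin{proposition}\label{p:II}
In type {\rm(II)}, the number of pairs $(S',C)$ up to isomorphism is two for $k=5$ and one for $k\geq6$.
\end{proposition}

\begin{proof}
The curve $\tC$ has equation $a(s)w=M(s,y)$, where $a$ and $M$ are general eigenforms of degree $k-2$ and bidegree $(k,2)$. The summand $\F_3=\O(k)^3$ of $\F$ injects in $\G$, with cokernel $\O/(a)$. The conic $Q_1$ defines a map
\[
q_1:\G^\vee(2k)\to\F_3^\vee(2k)\simeq\F_3\to\G,
\]
which depends only on $\tC$. It has determinant $a^2$. It has rank two at the roots of $a$, since $M$ has distinct roots in $y$ there. Hence $a$ is determined by $\tC$, and so is $\F_3$, which is locally $\operatorname{im}q_1+a\G$.

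The sections of $\F_3(-k)$ give the projection $y$. So the image $M^2-a^2R=0$ of $\tC$ in $\PP^1\times\PP^1$ is the same for $S'$. After rescaling,
\[
(M-M')(M+M')=a^2(R-R').
\]
As $M$ vanishes on no fiber, there is a factorization $a=a_1a_2$ with
\begin{equation}\label{e:II}
M-M'=a_1^2G_1,\qquad M+M'=a_2^2G_2,\qquad R'=R-G_1G_2.
\end{equation}
If $G_1G_2=0$, the two pairs are isomorphic. Otherwise the three coefficients of $M$, as a polynomial in $y$, lie in the degree $k$ part of the ideal $(a_1^2,a_2^2)$. This has dimension at most $2k+2-2\deg a=6$. The coefficients are general forms, and both parities occur among them. Hence $k\leq5$.

Let $k=5$. As $M$ and $M'$ have the same eigenvalue, the factorization is $\iota$-invariant. The roots of $a$ are a fixed point and a pair of opposite points. So, up to order, there is only one factorization to consider, with $\deg a_1=1$ and $\deg a_2=2$. There is a unique decomposition $2M=a_1^2G_1+a_2^2G_2$. Thus \eqref{e:II} defines an involution on the space of triples $(R,M,a)$, and it preserves $(C,\eta)$.

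An isomorphism between the two pairs preserves $\{0,\infty\}$ and the roots of $a$. It is therefore the identity on the $t$-line, and on $C$ by Lemma \ref{l:pencil}. Then $R'$ is proportional to $R$. This is impossible, as $R$ is irreducible and $G_1G_2\neq0$.
\end{proof}

\section{The moduli maps on $\EC_{g,1}$}\label{s:1}

Set $k=g-1$ and $t=s^2$. We regard polynomials as binary forms of the indicated degree, and parity refers to $s\mapsto-s$. For $n\in\{1,2\}$, let $\A_n$ be the $(5n+3)$-dimensional space of quartics
\[
R=\sum_{j=0}^4R_j(s)X^jY^{4-j},\qquad R_j\text{ of degree $2n$ and of the parity of $j$}.
\]
Let $\Gamma=(P,Q)$ be a pair of coprime forms of degree $k$, with $P$ odd and $Q$ even. Then $f=R(P,Q)$ is a form of degree $2k+n$ in $t$. The map $R\mapsto f$ is injective, as $k>2n$. Let $V_\Gamma$ be its image and $Z_n$ the closure of $\bigcup_\Gamma V_\Gamma$.

Let $\tau=t$, regarded as the quadratic form with roots $0,\infty$. Set $F=\tau f$, let $D$ be its divisor on the $t$-line, and let $Z_n^\sharp$ be the closure of $GL_2\cdot\tau Z_n$.

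For $n=2$ this describes $\EC_{g,1}$, where $H\sim kE_1+E_2$. The surface $\tS$ is $w^2=R$, and $\tC$ is the preimage of $QX=PY$. The curve $C$ is the double cover branched over $D$, and $\eta$ is the difference of the points over $0$ and $\infty$. The case $n=1$ will be needed in genus $11$. The construction is preserved by $t\mapsto\lambda t$ and by $t\mapsto1/t$, exchanging $X$ and $Y$ in the latter case if $k$ is odd. So every statement at $0$ has a counterpart at $\infty$.

For $c=(c_0,\dots,c_3)$, with $c_i$ of degree $k-2n-2$ and of the parity of $i$, set
\[
c^\vee=\sum_ic_iP^{-1-i}Q^{i-4},\qquad w_c(v)=\sum_{P=0}\Res v\,c^\vee ds,
\]
where $v$ is a form of degree $2k+n$ in $t$. Define $\beta(R,c)=(\beta_0,\beta_1)$, an even and an odd form of degree $k-2$, by
\begin{align*}
\beta_0&=4R_0c_0+3R_1c_1+2R_2c_2+R_3c_3,\\
\beta_1&=R_1c_0+2R_2c_1+3R_3c_2+4R_4c_3.
\end{align*}

\begin{lemma}\label{l:con}
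The map $c\mapsto w_c$ is an isomorphism onto $V_\Gamma^\perp$. Moreover, $w_c$ kills the derivatives of $R(P,Q)$ with respect to $\Gamma$ if and only if $\beta(R,c)=0$.
\end{lemma}

\begin{proof}
A term in $P^aQ^b$ contributes nothing to the sum of residues unless $a,b<0$, by the residue theorem. No such term occurs in $R(P,Q)c^\vee$, so $w_c\in V_\Gamma^\perp$. The formula for $w_c$ gives zero on odd $v$. So if $w_c=0$, it vanishes on all forms of degree $4k+2n$ in $s$. As this degree is at least $4k-1$, it follows that $c^\vee$ has no pole along $P=0$. Since $\deg c_i<k$, we get $c=0$. Both spaces have dimension $2k-4n-2$, which proves the first assertion. For a variation $(\dot P,\dot Q)$ we find
\[
w_c(R_X\dot P+R_Y\dot Q)=\sum_{P=0}\Res\frac{\beta_1\dot P+\beta_0\dot Q}{PQ}\,ds.
\]
This vanishes identically if and only if $Q\mid\beta_1$ and $P\mid\beta_0$, that is, $\beta=0$.
\end{proof}

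\begin{lemma}\label{l:ex}
{\rm(i)} Let $n=2$ and $k\geq9$. Then $\beta(R,\cdot)$ is onto if $R_0=R_3=0$ and $R_1$ is prime to $R_2R_4$, and hence for general $R$.

{\rm(ii)} Let $\deg c_i=4$. For each $n\in\{1,2\}$ there is a pair $(R,c)$ with $\beta(R,c)=0$ at which both $\beta(R,\cdot)$ and $\beta(\cdot,c)$ are onto.
\end{lemma}

\begin{proof}
Two coprime binary quartics generate all forms of degree $\geq7$. This gives (i). It also gives (ii) for $n=2$: take $c=(c_0,0,0,c_3)$ and $R=(0,4c_3,R_2,0,-c_0)$, with $c_0,c_3,R_2$ general. For $n=1$ take
\[
c=(1,\,0,\,t^2,\,s(1+t)),\qquad R=(-t,\,-12s,\,-2,\,4s,\,3-3t).
\]
On quartics with $R_3=0$ we have $\beta(\cdot,c)=(4R_0+2t^2R_2,\ R_1+4s(1+t)R_4)$, which is onto. For $\beta(R,\cdot)$, the component $\beta_1$ takes all values as $c_2$ varies. On its kernel, eliminating $c_2$ gives
\[
-\beta_0/4=(t+1)c_0+(9t+\tfrac13)c_1/s-c_3/s,
\]
which is an arbitrary cubic in $t$.
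\end{proof}

Let now $(R,\Gamma)$ be general and $\beta(R,c)=0$, so that $w_c$ is conormal to $Z_n$ at $f$. Set
\[
A=\sum_{j>i}R_jc_iP^{j-1-i}Q^{i-j}.
\]
Then $A$ has poles only along $Q=0$, and $fc^\vee-A$ only along $P=0$. The residue theorem gives
\begin{equation}\label{e:h}
w_c(v)=\sum_{f=0}\Res\frac vfA\,ds=\sum_{f(x)=0}h_x\frac{v(x)}{f_t(x)},\qquad h_x=\frac{A(s)}s\ \text{ for }x=s^2.
\end{equation}
Up to sign, $h_x$ is the component of $w_c$ along the motion of the root $x$. This covector extends uniquely to a conormal vector $h(c)=(h_x)_{x\in D}\in H^0(\omega_{\PP^1}|_D)$ to $Z_n^\sharp$, and all conormal vectors arise in this way.

As $h(c)$ kills translations, $h_0=-w_c(f_t)$. To compute this, expand $c^\vee f_t=c^\vee(R_s+R_XP_s+R_YQ_s)/2s$. The terms in $(PQ)^{-1}$ cancel because $\beta=0$. Of the others, only those with $Q$ in the denominator contribute, and only at $s=0$. With $u=P_s(0)/Q(0)$ we get
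\begin{equation}\label{e:h0}
-2Q(0)h_0=\bigl[(R_1c_0+R_3c_2)/s+u(2R_2c_0+4R_4c_2)\bigr]_{s=0}.
\end{equation}

Let $\W$ be the kernel of $\beta(R,\cdot)$, regarded as a map of vector bundles on the $t$-line. By \eqref{e:h} and \eqref{e:h0}, $h$ comes from a map of sheaves $\W\to\omega_{\PP^1}|_D$.

\begin{lemma}\label{l:l}
Let $n=2$ and $k\geq11$, or $(n,k)=(1,10)$.

{\rm(i)} The bundle $\W$ is globally generated, of rank $2$ and degree $k-4n-3$, and $h$ is injective on $H^0(\W(1))$.

{\rm(ii)} There is a surjection $l:\W\to\O(k+n-1)$ such that $l_x$ is a multiple of $h_x$ for all $x\in D$. At the roots of $f$ one has $l/h=sR_X(P,Q)/Q$.
\end{lemma}

\begin{proof}
(i) By Lemma \ref{l:ex}, $\beta(R,\cdot)$ is onto on global sections when $k$ is replaced by $k-2$. So the map of bundles is onto and $H^1(\W(-1))=0$. The degree is $2(k-2n-3)-(k-3)$. Injectivity follows from \eqref{e:h} and the proof of Lemma \ref{l:con}, which apply with $\deg c_i$ raised by two and the degree of $v$ in $s$ lowered by two.

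(ii) Write $r=R(y,1)$ and $\gamma=\sum c_iy^{-1-i}$. Let $[\ ]_+$ and $[\ ]_-$ denote the polynomial and the polar part in $y$. Set
\[
\lambda=r_y[r\gamma]_+-r[r_y\gamma]_+=r[r_y\gamma]_--r_y[r\gamma]_-.
\]
In the last expression, the coefficients of $y^3$ and $y^2$ vanish when $\beta=0$. So $\lambda$ is linear in $y$, and $l=Q\lambda(P/Q)$ is even of degree $2k+2n-2$ in $s$. Since $[r\gamma]_+(P/Q)=QA$, we get $l=AR_X/Q$ at the roots of $f$.

At $s=0$ we have $2R_0c_0+R_2c_2=0$ and $l=-QR_0(2R_2c_0+4R_4c_2)$. So $l_0$ and $h_0$ are both nonzero multiples of $c_2(0)$.

It remains to prove surjectivity for $s\neq0,\infty$. There $r$ has degree at least three and at most one multiple root, which is double. The map $c\mapsto[r\gamma]_+$ is injective on the fiber of $\W$: it is triangular, and if $R_4(s)=0$ one also uses $\beta_0=0$. Moreover $\lambda\equiv r_y[r\gamma]_+\bmod r$. So $c\mapsto\lambda$ has rank two on all but finitely many fibers, and rank at least one on all of them. Hence $l$ is onto as soon as $\Gamma$ avoids finitely many points depending only on $R$.
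\end{proof}

\begin{proposition}\label{p:rig}
Let $(R,\Gamma)$ and $(R',\Gamma')$ each be general.

{\rm(i)} If $n=2$, $k\geq11$ and $D,D'$ are projectively equivalent, then the corresponding pairs are isomorphic.

{\rm(ii)} If $(n,k)=(1,10)$ and $f=f'$, then $P',Q'$ are scalar multiples of $P,Q$.
\end{proposition}

\begin{proof}
Identify the two $t$-lines so that $F=F'$; in (i) the forms $\tau$ and $\tau'$ may differ. The conormal spaces $h(H^0(\W))$ and $h'(H^0(\W'))$ to $Z_n^\sharp$ coincide. A globally generated bundle on $\PP^1$ is presented by its sections and the relations among them with linear coefficients. By Lemma \ref{l:l}(i), we may thus identify $(\W,h)$ with $(\W',h')$. Then $l\wedge l'$ has degree $k+6n+1$ and vanishes on $D$, which has degree $N=2k+n+2>k+6n+1$. As $l$ and $l'$ are onto, they agree up to a scalar.

Write $P=s\,p(t)$ and $Q=q(t)$. Then $\sigma=(p,q)$ is a nowhere vanishing section of
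\[
\U=\O(\lfloor(k-1)/2\rfloor)\oplus\O(\lfloor k/2\rfloor),
\]
and $R^\sharp(X,Y)=\tau R(sX,Y)$ is an $\O(N)$-valued quartic form on $\U$ with $R^\sharp(\sigma)=F$. Along $D$, its differential at $\sigma$ is $dR^\sharp(u)=\rho\cdot(u\wedge\sigma)$, where $\rho=\tau l/h$ by Lemma \ref{l:l}(ii). Let $\mu,\mu'$ be the quotients of $\tau,\tau'$ by their greatest common divisor, and $m\leq2$ their common degree. Rescaling $p'$ multiplies $\rho'$ by a constant, so we may assume
\[
\mu'\rho=\mu\rho'\quad\text{on }D.
\]

Let $\U_1=\{u\in\U\mid\mu'\text{ divides }u\wedge\sigma\}$. The map $u\mapsto((u\wedge\sigma)/\mu',\,dR^\sharp(u))$ sends $\sigma$ to $(0,4F)$. So it identifies $\U_1$ with
\[
\{(a,b)\in\O(k-1-m)\oplus\O(N)\mid b=\mu'\rho\,a\text{ on }D\}.
\]
The primed data give the same sheaf. We obtain an isomorphism $\U_1\simeq\U_1'$ preserving $\sigma$ and the differential of the quartic at $\sigma$. Hence $R^\sharp-R'^\sharp$ is divisible by the square of the equation of $\sigma$. On $\U_1$ both quartics are also divisible by $\tau\mu'$. The quotient is a section of $\Sym^2\U_1^\vee(n+2+m)$, with $n+2+m\leq6$.

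We claim that both summands of $\U_1$ have degree at least $4$, so that $R^\sharp=R'^\sharp$. This can fail only if $m=2$, $k\in\{11,12\}$ and $p/q$ takes the same value at the two roots of $\mu'$, which are roots of $f$. But pairs of points with the same value of $p/q$ form a curve, and each pair imposes two conditions on $f\in V_\Gamma$. This proves the claim.

In (i), the surface $S$ is birational to the double cover of $\PP(\U_1)$ defined by $R^\sharp$, and $C$ is the preimage of $\sigma$. So the two pairs are birational, hence isomorphic. In (ii) we have $m=0$ and get an automorphism of $\U=\O(4)\oplus\O(5)$. Over $0$ and $\infty$ it preserves the direction $Y=0$, because $R^\sharp/\tau$ is a nonzero multiple of $Y^4$ there. So it is diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The case $g\geq12$ is Proposition \ref{p:rig}(i).

$\bullet$ \textbf{Case $g=11$.} Now $\deg c_i=4$, the varieties $Z_2$ and $Z_2^\sharp$ are hypersurfaces, and $\beta(R,c)=0$ determines $c$ up to scalars. Lemma \ref{l:ex}(ii) shows that, for $n=1,2$, one component of $\{\beta=0\}$ dominates both factors. It follows that:
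\begin{itemize}
\item $c$ is general, and $R$ is general in the $4$-dimensional space $L=\ker\beta(\cdot,c)\subset\A_2$;
\item the kernel of $\beta(\cdot,c)$ on $\A_1$ is spanned by a general element $R^\circ\in\A_1$. Thus $R^\circ$ and $tR^\circ$ lie in $L$.
\end{itemize}

We first recover $\tau$. The tangent hyperplane to $Z_2^\sharp$ at $F$ is $w^\sharp(v)=\sum_{x\in D}h_xv(x)/F_t(x)$. The computation giving \eqref{e:h} yields
\[
w^\sharp(v)=\sum_{P=0}\Res\frac v\tau c^\vee ds+\kappa_0v(0)+\kappa_\infty v(\infty),\qquad\kappa_0=\frac{h_0-A_s(0)}{f(0)}.
\]
Fix $(\Gamma,c)$ and let $R$ vary in $L$. Then only $\kappa_0$ and $\kappa_\infty$ vary. By \eqref{e:h0},
\[
-Q(0)^5\kappa_0=\frac{\nu(R)+u\,(2R_2c_0+3R_4c_2)(0)}{R_0(0)},
\]
where $\nu$ is a linear function of $R\bmod t$ which does not depend on $\Gamma$. The quotient $L/\CC tR^\circ$ is the $3$-dimensional space of solutions of $\beta_0=\beta_1/s=0$ modulo $t$. On it, $R_2(0)/R_0(0)$ is constant and $R_4(0)/R_0(0)$ is not. As $u$ is general, $\kappa_0$ is nonconstant, and so is $\kappa_\infty$. Along $R+\lambda tR^\circ$, the function $\kappa_0$ is constant, while $\kappa_\infty$ tends to $\kappa_\infty(tR^\circ)\neq\kappa_\infty(R)$. Hence $(\kappa_0,\kappa_\infty):L\dashrightarrow\CC^2$ is dominant, with $2$-dimensional fibers.

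It follows that the dual variety of $Z_2^\sharp$ contains $(\tau V_\Gamma)^\perp$, which passes through its general point $w^\sharp$. By biduality, the contact locus $\Lambda$ of $w^\sharp$ is a linear subspace of $\tau V_\Gamma$, and $\dim\Lambda\geq2$ by the above. Likewise $\Lambda\subset\tau'V_{\Gamma'}$. If $\tau$ and $\tau'$ were not proportional, some root of $f$ would be a base point of $\Lambda$. The variety of triples $(R,\Gamma,x)$ with $f(x)=0$ is irreducible, so all roots of $f$ would be base points. This contradicts $\dim\Lambda\geq2$.

We may thus assume $t'=t$ and $f'=f$. The dual variety of $Z_2$ is the closure of the set of all $w_c$. By biduality and Lemma \ref{l:con}, the contact locus of $w_c$ is the image of $L$ in $V_\Gamma$. So this subspace is the same for both pairs. Up to scalars, $R^\circ(P,Q)$ is the only $v$ for which it contains both $v$ and $tv$. Indeed, if $v$ and $tv$ come from $R^{(1)},R^{(2)}\in L$, then $tR^{(1)}-R^{(2)}$ vanishes on $\Gamma$ and has degree $6<k$ in $s$, so it is zero. Hence $R^\circ(P,Q)$ and $R'^\circ(P',Q')$ are proportional. By Proposition \ref{p:rig}(ii) we may assume $\Gamma'=\Gamma$, and then $R'=R$.

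$\bullet$ \textbf{Case $g=10$.} By \cite[Thm.~3]{CDGK}, $\chi_{10,1}$ dominates the irreducible space of hyperelliptic curves with an unordered pair of Weierstrass points. This space has degree $\binom{22}2=231$ over the hyperelliptic locus.

Consider all triples $(P,Q,R)$ with $P,Q\neq0$, not necessarily coprime, modulo the rescalings of $X$ and $Y$. They form a vector bundle $\mathcal X$ over $\PP^4\times\PP^4$, and $f$ defines a morphism $\psi:\mathcal X\to\CC^{21}$. A general $D$ has no automorphisms, and $H$ determines the two elliptic pencils. Hence $\deg\psi=\deg\chi_{10,1}$.

Take $R$ general as in Lemma \ref{l:ex}(i), and coprime $P,Q$ with $u=-(R_1/sR_2)(0)$. Then $t^2\mid f$, and $\psi$ is \'etale at this point by Lemma \ref{l:con}. \'Etale maps are open, so a general multiple of $t^2$ has an \'etale preimage with $Q(0)\neq0$.

On the locus $Q(0)=0$ we have $f=t^2R(P/s,Q/s)$. After exchanging $X$ and $Y$, this is $t^2$ times the parametrization in genus $9$, which is dominant by \cite[Thm.~3]{CDGK}. So a general multiple of $t^2$ also has a preimage with $Q(0)=0$. For a birational morphism of irreducible varieties, a fiber containing an \'etale point consists of that point alone. Hence $\deg\psi\geq2$.
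\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion follows from Theorems \ref{t1}--\ref{t3}. For the second, Lemma \ref{l:sym} allows us to assume that $(S',C)$ lies in a finite component and that $\phi'\leq\phi$. For $\phi\geq2$ and $g\geq7$, we showed in \S\S\ref{s:3}--\ref{s:2} that this is the component of $(S,C)$. In the remaining cases there is nothing to prove, since $\EC_{g,1}$ is irreducible and $\EC_{6,3}$ is the only finite component with $g\leq6$.
\end{proof}

\end{document}
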